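# Lefschetz theorems for the singular cohomology ring of an arbitrary matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder proved a strong Lefschetz theorem for the singular cohomology ring of a uniform matroid. We extend its injective half to every loopless matroid, with an explicit defect that vanishes for paving matroids and in rank at most five. Projective geometries attain this defect. We extend the full theorem to the first two columns of the Betti diagram of every loopless matroid, and to all columns for a class of paving matroids containing the uniform ones. We also show that the quasi-projective weak Lefschetz property fails in general.

## 1. Results

Let $M$ be a loopless matroid of rank $r\ge1$ on $E$, and let $X_M$ be the toric variety of its Bergman fan. Put
$$H^q_i(M)=\operatorname{Gr}^W_{2q+2i}H^{2q+i}(X_M,\mathbb Q).$$
This is *row* $q$ and *column* $i$ of the Betti diagram. Column $0$ is the Chow ring $A(M)$. For $\ell\in A^1(M)$ and $d\ge0$, consider
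$$\ell^d:H^q_i(M)\longrightarrow H^{q+d}_i(M)\tag{1}$$
and the following properties.

- **(I)** The map (1) is injective whenever $2q+d\le r-1$.
- **(S)** The map (1) is surjective whenever $2q+d\ge r$.

### Previous results

In column $0$, both properties hold for generic $\ell$ by the Hard Lefschetz theorem of Adiprasito, Huh and Katz [AHK]. Binder [B1] introduced the full ring, proved vanishing theorems for it, and computed its top-weight part.

For **uniform** matroids, Binder [B2] constructed a basis and proved (I) and (S) for generic $\ell$. This is his quasi-projective strong Lefschetz theorem, in our indexing. Binder and Vecchi [BV] then proved real-rootedness of the column polynomials and a modified augmented version of the Lefschetz theorem, again for uniform matroids. I know of no earlier Lefschetz theorem in positive columns for general matroids. The question is raised in [B2].

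### New results

Let $g$ be the girth of $M$, with $g=\infty$ if $M$ has no circuit. Define
$$\delta_i=\max\bigl(0,\ \min(i-2,\ r-5,\ r-g-1)\bigr).$$
Call $M$ *separated* if it is paving and no two dependent hyperplanes meet in a flat of rank $r-2$. Uniform matroids are separated. So are sparse paving matroids whose circuit-hyperplanes pairwise share at most $r-3$ elements.

**Theorem A.** Let $M$ be any loopless matroid and let $\ell$ be generic.

1. The map (1) is injective whenever $2q+d\le r-1-\delta_i$. For $q\le1$, it is injective whenever $2q+d\le r-1$.
2. Both (I) and (S) hold in columns $i\le1$. If $M$ is separated, both hold in every column.

In particular, (I) holds for all matroids of girth at least $r-1$, which includes all paving matroids. It also holds for all matroids of rank at most $5$, and in columns $i\le2$ of every matroid. Since $\delta_i\le i$, for every loopless matroid the map
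$$\ell^{\,r-1-k}:H^k(X_M)\longrightarrow H^{2r-2-k}(X_M)$$
is injective for $0\le k\le r-1$.

**Theorem B.**

1. Let $i\ge4$ be even, let $r\ge i+2$, and let $M=PG(r-1,\kappa)$ for a sufficiently large prime power $\kappa$. Then some nonzero class in $H^2_i(M)$ is annihilated by all of $A^d(M)$, where $d=\max(1,r-i-2)$.
2. There is a sparse paving matroid of rank $3$ on seven elements for which $\ell:H^1_4\to H^2_4$ is neither injective nor surjective, for every $\ell$.

In part 1 we have $4+d=r-\delta_i$, so injectivity fails one step beyond the range of Theorem A. Adding a parallel element tensors the cohomology with an exterior algebra on a class in $H^0_1$. Hence, as a bound depending only on $r$ and $i$, the defect $\max(0,\min(i-2,r-5))$ is exact when $i$ is even or $i\ge r-2$. In the remaining cases it is within one of the optimum, which I do not determine. I do not claim that the girth term is optimal.

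The main tool is a decomposition valid for all matroids. For flats $F\le G$, write $\operatorname{rk}(F,G)=\operatorname{rk}G-\operatorname{rk}F$. Write $H(F,G)$ for the cohomology of $(M|G)/F$, with $H(F,F)=\mathbb Q$. Call a triple $(L,K,j)$ *admissible* in $[F,G]$ if $F\le L<K\le G$ and $1\le j<\operatorname{rk}(L,K)$.

**Theorem C.** There are bigraded subspaces $T(F,G)\subseteq H(F,G)$, with $T(F,F)=\mathbb Q$, such that
$$H(F,G)=\bigoplus_{F\le L\le G}T(F,L)\ \oplus\bigoplus_{(L,K,j)\text{ admissible}}\gamma^j_{LK}\bigl(T(F,L)\otimes H(K,G)\bigr).\tag{2}$$
The maps $\gamma^j_{LK}$, defined in §3, are injective on these spaces and raise the row by $j$.

If $F<G$ and $T^q_i(F,G)\ne0$, then $s=\operatorname{rk}(F,G)-q$ satisfies $1\le s\le i$. Moreover, there is a chain $F<L_1<\dots<L_s=G$ in which every $L_u$ is a dependent flat.

In column $0$, formula (2) recovers the count of the Feichtner–Yuzvinsky basis [FY].

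## 2. Koszul complexes of intervals

### The model

For $F\le G$, let
$$R(F,G)=\mathbb Q[x_L:F<L\le G]/(x_Lx_{L'}:L,L'\text{ incomparable}).$$
Put $h_L=\sum_{N\ge L}x_N$ and $\beta=\sum_Lx_L$. For $a\in G\setminus F$, put $t_a=h_{F\vee a}$. Let $V$ have basis $\tau_a$ for $a\in G\setminus F$, and set
$$\mathcal K(F,G)=R(F,G)\otimes\textstyle\bigwedge V,\qquad \mathsf d\tau_a=t_a.$$
Polynomial degree is the row and exterior degree is the column. Tensor products and duals follow the sign rule for exterior degree.

By theorems of Franz and Weber, recalled in [B2, §2], the cohomology of $\mathcal K(F,G)$ is the bigraded ring $H(F,G)$. Binder omits $x_G$ and uses only the differences $\tau_a-\tau_b$. Our complex is his tensored with $\mathbb Q[t_a]\otimes\bigwedge(\tau_a)$ for one element $a$, so it has the same cohomology.

Let $\iota_a$ be contraction with respect to $\tau_a$, and let $\iota_L=\sum_{a\in L\setminus F}\iota_a$. Then $\mathsf d=\sum_L x_L\iota_L$. For a chain $\sigma$, let $\sigma^\perp\subseteq V$ be the common kernel of the $\iota_L$ with $L\in\sigma$. The *square-free subcomplex*
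$$\bigoplus_\sigma x_\sigma\otimes\textstyle\bigwedge\sigma^\perp$$
has the same cohomology [B1, Lemma A.5]. To see this, filter by the set of variables occurring in a monomial. The same argument applies to Binder's complex, and after setting any set of variables equal to zero.

### Restriction, Gysin maps and supports

For $F<K<G$ there is a map of dg algebras
$$\rho_K:\mathcal K(F,G)\to\mathcal K(F,K)\otimes\mathcal K(K,G).$$
It kills the variables incomparable with $K$, sends $x_K$ to $h_K\otimes1-1\otimes\beta$, and sends every other generator to the generator of the same name. Thus
$$\rho_Kh_L=\begin{cases}h_L\otimes1,&L\le K,\\1\otimes h_{L\vee K},&L\not\le K.\end{cases}\tag{3}$$
For $K=F$ or $K=G$, let $\rho_K$ be the identity. By (3), these maps are coassociative.

For $F<K<G$, the map $\rho_K$ is surjective and its kernel is killed by $x_K$. Hence $\operatorname{gy}_K(\rho_Kf)=x_Kf$ defines a chain map in the opposite direction, the Gysin map.

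For $L\le G$, the rule $x_N\mapsto\sum_{N'\cap L=N}x_{N'}$ defines a map $\mathcal K(F,L)\to\mathcal K(F,G)$ preserving each $h_N$ and $\tau_a$. It has the retraction $(1\otimes\epsilon)\rho_L$, where $\epsilon$ takes the constant term. We regard it as an inclusion.

The *support* of a monomial in the $h_N$ and $\tau_a$ is the join of $F$ and all its indices. The retraction to $L$ fixes the monomials of support at most $L$ and kills the others. Consequently
$$\mathcal K(F,G)=\bigoplus_{F\le L\le G}\mathcal K^\circ(F,L),$$
where the subcomplex $\mathcal K^\circ(F,L)$ is spanned by the monomials of support $L$. For Chow rings, this grading appears in work of Larson [L]. By (3),
$$\rho_N\mathcal K^\circ(F,L)\subseteq\mathcal K(F,L\cap N)\otimes\mathcal K^\circ(N,L\vee N).\tag{4}$$

### The dual algebra

Let $C(F,G)$ be the graded dual of $\mathcal K(F,G)$, with homology $H^\vee(F,G)$. The transposes of the $\rho_K$ make $C=\bigoplus C(F,G)$ an associative dg algebra over $\Bbbk=\bigoplus_FC(F,F)$. Products of nonmatching intervals are zero.

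Let $\mathcal D(F,G)\subseteq C(F,G)$ be the summand dual to $\mathcal K^\circ(F,G)$. By (4), $\mathcal D$ is a dg subalgebra. The support decomposition becomes
$$C(F,G)=\bigoplus_L\mathcal D(F,L)\,\epsilon_{LG},\tag{5}$$
where $\epsilon_{LG}\in C(L,G)$ is the constant-term functional. In particular, $C$ is a free left $\mathcal D$-module.

Write $f\cap{}$ for the transpose of multiplication by $f$, and $e_a$ for the transpose of $\iota_a$. Up to sign, $e_a$ acts on a product by acting on the factor whose ground set contains $a$.

Call a cohomology class *basic* if all contractions kill it.

**Lemma 1.**

1. In any Koszul complex $R\otimes\bigwedge V$, suppose that $V=V'\oplus U$ with $\mathsf dU=0$. Then the projection onto $V'$ fixes every basic class.
2. A basic class in $H^q_i(F,G)$ is zero if $q\le1$ and $i>q$. Equivalently, in these bidegrees $H^\vee$ is spanned by the images of the $e_a$.

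*Proof.* The cohomology is $H(R\otimes\bigwedge V')\otimes\bigwedge U$. Contracting in the second factor proves part 1.

For part 2, we may therefore replace $V$ by a subspace on which $\mathsf d$ is injective. Row $0$ then consists of constants.

Let $f$ represent a basic class in row $1$ and column $i\ge2$. Every contraction of $f$ lies in $\mathsf d(\bigwedge^iV)$. A nonzero exterior form of positive degree has a nonzero contraction, so $f\in\mathsf dV\otimes\bigwedge^iV$. Regard $f$ as an element of the Koszul complex of $\operatorname{Sym}V$. There every contraction of $\mathsf df$ is zero, and hence $\mathsf df=0$. That complex is exact in positive degree, so $f$ is a coboundary. ∎

## 3. Proof of Theorem C

### The splitting

For an admissible triple, define a chain map
$$\gamma^j_{LK}:\mathcal K^\circ(F,L)\otimes\mathcal K(K,G)\to\mathcal K(F,G)$$
by
$$\gamma^j_{LK}(a\otimes b)=\operatorname{gy}_K\Bigl(\sum_{u+v=j-1}ah_K^u\otimes(-\beta)^vb\Bigr)\qquad(K<G),$$
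and by $\gamma^j_{LG}(a)=ah_G^j$. Let
$$\partial=\partial^j_{LK}:C(F,G)\to\mathcal D(F,L)\otimes C(K,G)$$
be its transpose.

**Lemma 2.** For $x\in\mathcal D(F,N)$ and $y\in C(N,G)$,
$$\partial^j_{LK}(xy)=\begin{cases}(\partial^j_{LK}x)\,y,&K\le N,\\ x\,(\partial^j_{LK}y),&N\le L,\\0,&\text{otherwise.}\end{cases}$$

*Proof.* We may assume $F<N<G$. We compute $\rho_N\gamma(a\otimes b)$, ignoring terms whose first factor has support less than $N$, since $x$ kills them.

If $N$ and $K$ are incomparable, then $\rho_Nx_K=0$.

If $N>K$, then $\rho_Nx_K=x_K\otimes1$ and $\rho_N\beta=\beta\otimes1$. Coassociativity gives $\rho_N\gamma(a\otimes b)=(\gamma\otimes1)(a\otimes\rho_Nb)$.

If $N=K$, then
$$\rho_K\gamma(a\otimes b)=ah_K^j\otimes b-a\otimes(-\beta)^jb.$$
The second term is ignored because $a$ has support $L<K$.

If $N<K$, then $\rho_N\gamma(a\otimes b)=(1\otimes\gamma)(\rho_Na\otimes b)$, where $\gamma$ is given by the same formula. By (4), all terms are ignored unless $N\le L$. In that case $\rho_Na\in\mathcal K(F,N)\otimes\mathcal K^\circ(N,L)$, which gives the stated formula. ∎

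For $1\le j<\operatorname{rk}(L,K)$, the class $h_K^j\in H(L,K)$ is nonzero [FY]. Choose a cycle $\pi_j(L,K)\in\mathcal D(L,K)$, in row $j$ and column $0$, whose value on $h_K^j$ is $1$. Let $\Pi$ be the span of these cycles. Put
$$\mathcal I=\mathcal D\,\Pi\,\mathcal D,\qquad \mathcal T=\mathcal D/\mathcal I.$$

**Proposition 3.** There is a bigraded subcomplex $\mathcal T'=\bigoplus\mathcal T'(F,G)$ with $\mathcal D=\mathcal T'\oplus\mathcal I$. The map
$$\mu:\bigoplus_{(L,K,j)}\mathcal T'(F,L)\otimes C(K,G)\to C(F,G),\qquad\theta\otimes y\mapsto\theta\,\pi_j(L,K)\,y,$$
is a split injection of complexes with image $\bigoplus_N\mathcal I(F,N)\epsilon_{NG}$.

*Proof.* Induct on $\operatorname{rk}(F,G)$. The source of $\mu$ involves only $L<G$, so it is already defined.

The space $\mathcal I(F,L)$ is spanned by products in $\mathcal D(F,L')\Pi\mathcal D$ with $L'<L$. Induction on $L$ shows that the image of $\mu$ is $(\mathcal IC)(F,G)$. By (5), this is the stated space.

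Let $\bar\partial$ be the direct sum of the maps $\partial^{j'}_{L'K'}$, followed by the projection $\mathcal D\to\mathcal T'$ in the first factor. Consider the $(L',K',j')$ component of $\bar\partial(\theta\pi_j(L,K)y)$.

By Lemma 2 with $N=K$, it vanishes unless $K'\le K$. Indeed, in the other possible case $K\le L'$, the first factor lies in $\mathcal I$. If $K'=K$, Lemma 2 with $N=L$ shows that it vanishes unless $L\le L'$. If also $L'=L$, it equals $\theta\otimes y$ for $j'=j$ and zero otherwise.

Thus $\bar\partial\mu$ is unitriangular, and $\mu$ is a split injection. The complex $\mathcal I(F,G)$ is a summand of its image, hence of $C(F,G)$, and hence of the subcomplex $\mathcal D(F,G)$. Choose a complement $\mathcal T'(F,G)$. ∎

We obtain
$$C(F,G)=\bigoplus_L\mathcal T'(F,L)\epsilon_{LG}\ \oplus\bigoplus_{(L,K,j)}\mathcal T'(F,L)\,\pi_j(L,K)\,C(K,G).\tag{6}$$
Also $\mathcal I\cong\mathcal T'\otimes_\Bbbk\Pi\otimes_\Bbbk\mathcal D$ is a free right $\mathcal D$-module. This is the analogue of a strongly free set in the sense of Anick [An].

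Let $T(F,L)$ be the cohomology of the summand $\mathcal I(F,L)^\perp\subseteq\mathcal K^\circ(F,L)$. It is dual to $H(\mathcal T(F,L))$. Since $\bar\partial\mu$ is invertible, $\bar\partial^*$ is injective and
$$\mathcal K(F,G)=\ker\mu^*\oplus\operatorname{im}\bar\partial^*.$$
Taking cohomology gives (2).

### The bidegrees of $T$

For a right dg $\mathcal D$-module $X$, the normalized bar complex for $X\otimes^{\mathbf L}_{\mathcal D}\Bbbk$ is
$$B(X)(F,G)=\bigoplus_{F\le L_0<\dots<L_s=G}X(F,L_0)\otimes\mathcal D(L_0,L_1)\otimes\dots\otimes\mathcal D(L_{s-1},L_s).$$
A tensor of total row $q$ and column $i$ has *degree* $q+s$ and *weight* $q+i$. The differential lowers degree by one and preserves weight.

Regard $\Pi$ as a subcomplex of $B(\Bbbk)$, with $s=1$. Let $Z(F,G)$ be the homology of $(B(\Bbbk)/\Pi)(F,G)$.

**Lemma 4.** Let $k=\operatorname{rk}(F,G)\ge1$. Then $Z(F,G)$ lies in degree $k$ and in weights at least $k$. It vanishes if $(M|G)/F$ has no circuit.

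*Proof.* We may assume $(F,G)=(\emptyset,E)$. Let $\mathcal D_+$ be the augmentation ideal of $\mathcal D$. By (5) and change of rings,
$$\Bbbk\otimes^{\mathbf L}_{\mathcal D}\Bbbk\simeq(C/\mathcal D_+C)\otimes^{\mathbf L}_C\Bbbk.$$
On each interval, $C/\mathcal D_+C$ is dual to the constants.

Dualize the bar complex of the right side. Replace the constants on $[\emptyset,L_0]$ by the quasi-isomorphic Koszul complex of $S_{L_0}=\mathbb Q[t_a:a\in L_0]$. The result is the total Koszul complex of the complex of $S_E$-modules
$$\mathcal Y^s=\bigoplus_{\emptyset\le L_0<\dots<L_s=E}S_{L_0}\otimes R(L_0,L_1)\otimes\dots\otimes R(L_{s-1},E).$$
Its differential is the alternating sum of the maps that insert one flat. These are the maps $\rho_L$ and the maps $S_{L_0}\to S_L\otimes R(L,L_0)$ preserving each $t_a$. Note that $\mathcal Y^0=S_E$.

We claim that $\mathcal Y^{\ge1}$ resolves
$$\mathcal N=\mathbb Q[h,y_a:a\in E]\Big/\Bigl(\prod_{a\in I}y_a:I\text{ a basis}\Bigr),\qquad t_a=h+y_a.$$

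First map each summand to $S_{L_0}[h]$ by sending every $h_L$ to $h$. This is a quasi-isomorphism, by the following partition-complex argument (compare [AY]). Filter by the rank of $L_0$. For fixed $L_0$, the tensor product of the rings $R$ is $R(L_0,E)$ modulo the variables incomparable with some $L_u$. The graded complex therefore splits by monomials. Suppose that the variables of a monomial, other than $x_E$, form a nonempty chain $\sigma$. That monomial contributes the augmented cochain complex of the closed star of $\sigma$ in the order complex of $(L_0,E)$. This is acyclic, so only the powers of $x_E$ remain.

Next write $S_{L_0}[h]=\mathbb Q[h,y_a:a\in L_0]$ and split by monomials again. A monomial whose $y$-variables are indexed by $I$ contributes the unaugmented cochain complex of the poset $\{L:I\subseteq L<E\}$. This poset is empty if $I$ spans, and has a least element otherwise. The claim follows.

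The ideal of bases has a $k$-linear resolution over $\mathbb Q[y]$, by the Eagon–Reiner theorem applied to the dual matroid [ER]. The Koszul homology of $\mathcal N$ is computed by substituting $y_a=-h$ in the minimal resolution of the quotient by this ideal. The first differential becomes $h^k$ times a constant matrix, and all later ones become $h$ times constant matrices. The complex is exact after inverting $h$.

Its homology is therefore $\mathbb Q[h]/(h^k)$ in column $0$, and lies in row $k-1$ in positive columns. The positive columns vanish if there is only one basis. (Compare the computation for the non-spanning complex in [B1].)

The term $\mathcal Y^0$ cancels the constants. Thus the homology of $B(\Bbbk)(\emptyset,E)$ has one class of each weight $1,\dots,k-1$. The remaining homology has the properties asserted for $Z$. Finally, $\pi_j$ represents the class of weight $j$. Indeed, evaluation on $h_E^j$ kills boundaries and products in $\mathcal D_+^2$, but does not kill $\pi_j$. ∎

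Now fix $F<G$ and consider
$$0\to B(\mathcal I)\to B(\mathcal D)\to B(\mathcal T)\to0$$
on $(F,G)$. The middle complex is acyclic. By freeness, $\mathcal T'\Pi\to B(\mathcal I)$ is a quasi-isomorphism. The connecting map sends $\theta\otimes\pi$ to $\pm\theta\pi$. Hence the subcomplex $\mathcal T\otimes_\Bbbk\Pi\subseteq B(\mathcal T)$ has acyclic quotient.

Filter this quotient by the rank of $L_0$. Its first step is $\mathcal T(F,G)$. The other graded pieces have homology
$$H(\mathcal T(F,L))\otimes Z(L,G),\qquad F\le L<G.\tag{7}$$
So $H(\mathcal T(F,G))$ is a subquotient of the sum of these spaces, with degree lowered by one.

By induction and Lemma 4, a nonzero class gives a chain $F<L_1<\dots<L_s=G$ whose successive minors have circuits. Its row is $\operatorname{rk}(F,G)-s$ and its weight is at least $\operatorname{rk}(F,G)$. Hence its column is at least $s$. This proves Theorem C. ∎

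The same filtration gives a fact needed in §5.

**Lemma 5.** Suppose $r\ge2$ and $T(\emptyset,L)=0$ for $0<\operatorname{rk}L\le r-2$. Outside row $r-1$, the space $H(\mathcal T(\emptyset,E))$ is spanned by the products $H(\mathcal T(\emptyset,Y))\cdot H(\mathcal D(Y,E))$ over hyperplanes $Y$.

*Proof.* In (7), the term $L=\emptyset$ contributes only to row $r-1$. The other nonzero terms come from hyperplanes, where the connecting map is multiplication. ∎

## 4. Injectivity: proof of Theorem A(1)

### A basis of words

Put $\pi_0(L,K)=\epsilon_{LK}$, and fix homogeneous bases of the spaces $H(\mathcal T'(F,L))$. Iterating (6) gives a basis of $H^\vee(F,E)$, for $F<E$, consisting of the *words*
$$w=\theta_0\,\pi_{j_0}(L_0,K_1)\,\theta_1\,\pi_{j_1}(L_1,K_2)\cdots\theta_m\,\pi_{j_m}(L_m,E).$$
Here
$$F=K_0\le L_0<K_1\le\dots<K_m\le L_m\le E,\qquad K_m<E,$$
and $\theta_u$ is a basis element for $(K_u,L_u)$. The indices satisfy
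$$1\le j_u<\operatorname{rk}(L_u,K_{u+1})\quad(u<m),\qquad 0\le j_m\le\max(0,\operatorname{rk}(L_m,E)-1).$$

Define $\nu(w)\in\mathbb Q_{\ge0}^r$ as follows. Its coordinate in position $\operatorname{rk}K_{u+1}$ is $j_u-\frac12$ for $u<m$. Its last coordinate is $j_m$, and all others are zero. Order these vectors lexicographically, and let $\mathbf 1_k$ be the $k$th unit vector.

Let $\lambda_k$ lower by one the index of the letter $\pi$ that ends in rank $k$. Set $\lambda_kw=0$ if there is no such letter or if the new index is out of range. Finally, put $\ell_k=\sum_{\operatorname{rk}K=k}x_K$.

**Lemma 6.** The difference $\ell_k\cap w-\lambda_kw$ is a combination of words $w'$ with $\nu(w')>\nu(w)-\mathbf 1_k$.

*Proof.* If $\operatorname{rk}K<k$, then $\rho_K\ell_k=1\otimes\ell_k$. We may therefore remove the initial part of $w$ through its last letter $\pi$ ending in rank less than $k$. So assume that the first $k-1$ coordinates of $\nu(w)$ vanish.

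If the $k$th coordinate is less than $1$, then $\lambda_kw=0$ and $\nu(w)-\mathbf 1_k<0$. There is nothing to prove in this case.

Otherwise $w=\theta\pi_j(L,K)y$ with $\operatorname{rk}K=k$, and $\lambda_kw=\theta\pi_{j-1}(L,K)y$. We have
$$\ell_k\cap w=\theta\,(h_K\cap\pi_j)\,y-\theta\,\pi_j\,(\beta\cap y),$$
where the second term is absent if $K=E$. The words in the second term have the same first $k$ coordinates as $w$, so they satisfy the required inequality.

By Theorem C, $\mathcal T'$ has no homology in column $0$ on nontrivial intervals. Hence (6) gives, in homology,
$$h_K\cap\pi_j(L,K)=c\,\pi_{j-1}(L,K)+\sum_{K'<K,\ j'\ge1}\pi_{j'}(L,K')\,y_{K',j'}.$$
Evaluating on $h_K^{j-1}$ and using (3) gives $c=1$. The other terms produce words with a positive coordinate before position $k$. ∎

Choose even integers $n_1\gg\dots\gg n_r>0$, and set $\ell(z)=\sum_k z^{n_k}\ell_k$. Conjugate $\ell(z)\cap{}$ by the diagonal map $w\mapsto z^{\langle n,\nu(w)\rangle}w$. By Lemma 6, the result tends to $\lambda=\sum_k\lambda_k$ as $z\to0$.

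### The limiting operator

Take $F=\emptyset$. Fix the flats and the $\theta_u$, and let the indices $j_u$ vary. These words span a *block*. On a block, $\lambda$ is the lowering operator of a tensor product of irreducible $\mathfrak{sl}_2$-modules. Thus $\lambda^d$ maps row $q+d$ onto row $q$ whenever $2q+d\le\omega$, where $\omega$ is the sum of the lowest and highest rows of the block.

Let $\theta_u$ have row $q_u$ and column $i_u$. Put $k_u=\operatorname{rk}(K_u,L_u)$ and $s_u=k_u-q_u$. Let $\eta=1$ if $L_m=E$, and $\eta=0$ otherwise. Adding the ranges of the indices gives
$$r-1-\omega=\sum_u(k_u-2q_u)-\eta=\sum_u(s_u-q_u)-\eta.\tag{8}$$

Call the block *bad* if some $\theta_u$ has $q_u\le1$ and $i_u>q_u$. Call it *good* otherwise. By Lemma 1, bad blocks lie in $\sum_ae_aH^\vee$.

In a good block, a factor with $q_u\le1$ has $s_u\le i_u\le q_u$. So (8) is nonpositive unless some $q_u\ge2$. In particular, it is nonpositive if the block meets row $0$ or row $1$.

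Suppose that some $q_u\ge2$. We have $\operatorname{rk}L_m\le r-1+\eta$, and Theorem C gives
$$\sum s_u\le i,\qquad\sum k_u\le r-1+\eta,\qquad\sum s_u\le r-g+1+\eta.$$
For the last inequality, concatenate the chains of dependent flats. Their ranks are distinct and lie between $g-1$ and $r-1+\eta$. Since $\sum q_u\ge2$, these inequalities bound (8) by $i-2$, $r-5$ and $r-g-1$ respectively.

Thus, in the ranges of Theorem A(1), $\lambda^d$ is surjective onto row $q$ and column $i$ modulo the bad blocks. This condition is open, and it is preserved by diagonal conjugation. It therefore holds for $\ell(z)$ with $z$ small and nonzero, and hence for generic $\ell$. We conclude that
$$(H^q_i)^\vee=\ell^d\cap(H^{q+d}_i)^\vee+\sum_ae_a(H^q_{i-1})^\vee.$$
The $e_a$ commute with $\ell$, and $\delta_{i-1}\le\delta_i$. Induction on $i$ shows that the first summand is the whole space. Dualizing proves Theorem A(1). ∎

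## 5. Surjectivity: proof of Theorem A(2)

In the stated cases $\delta_i=0$, so only (S) remains.

For $F<E$, let $U_F$ be spanned by the differences $\tau_a-\tau_b$ with $a$ and $b$ parallel in $M/F$. For $\xi\in\bigwedge U_F$, the element $x_F\xi$ is a cocycle, where $x_\emptyset=1$. Let $J(M)$ be the $A(M)$-submodule generated by these classes.

**Step 1: $J(M)$ satisfies (S).** For $F=\emptyset$, the module $A(M)\xi$ is a quotient of $A(M)$. For $F\ne\emptyset$, the Gysin map makes $A(M)x_F\xi$ a quotient of $A(M|F)\otimes A(M/F)$, shifted by one row. By [AHK], these rings satisfy Hard Lefschetz for generic $\ell$, with top degrees $r-1$ and $r-2$ respectively. Each module therefore satisfies (S), and so does their sum.

It remains to show that $H=J$ in the relevant columns. The inclusion $H(M|L)\subseteq H(M)$ preserves $J$. Indeed, for $F\ne\emptyset$ it sends $x_F\xi$ to $\sum_{F'\cap L=F}x_{F'}\xi$, and $\xi\in\bigwedge U_{F'}$ for each such $F'$. It then follows from the definition of $\gamma$ that
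$$\gamma(a\otimes b)\in J(M)\quad\text{if one factor lies in }J\text{ and the other lies in column }0.\tag{9}$$

By the square-free model, the top row $r-1$ is spanned by classes $x_\sigma\xi$ of the following form. The chain $\sigma$ is a maximal chain of proper nonempty flats. The form $\xi$ is a product of differences $\tau_a-\tau_b$, each with $a$ and $b$ in the same step of $\sigma\cup\{\emptyset,E\}$.

**Step 2: columns $i\le1$.** Column $0$ lies in $J$ by definition. In column $1$, the top-row classes just described lie in $J$. By Theorem C, column $1$ of $T(\emptyset,L)$ lies in the top row of $H(M|L)$. Now (2), (9) and induction on rank give $H=J$ in column $1$.

**Step 3: the top row of a separated matroid lies in $J$.** This is clear for $r=1$. For $r\ge2$, let $Y$ be the hyperplane in $\sigma$. If $Y$ is independent, then $\xi\in\bigwedge U_Y$.

Otherwise, let $F$ precede $Y$ in $\sigma\cup\{\emptyset\}$, and choose $a\in Y\setminus F$ and $b\notin Y$. The coboundary of $x_{\sigma\setminus Y}(\tau_a-\tau_b)\xi$ expresses $x_\sigma\xi$ in terms of square-free classes using the other hyperplanes above $F$. These hyperplanes are independent, because $M$ is separated.

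**Step 4: all rows of a separated matroid.** Interval minors of separated matroids are separated. Since $M$ is paving, $T(\emptyset,L)=0$ for $0<\operatorname{rk}L\le r-2$. Thus only $L=\emptyset$ contributes to the second sum in (2). By (9), Step 3 and induction, it suffices to show that $T(\emptyset,L)$ lies in the top row of $H(M|L)$ for every $L\ne\emptyset$.

Theorem C gives this when $L<E$, and also when $M$ is uniform. So $H=J$ for uniform matroids. In a uniform matroid, $U_F=0$ unless $F$ is a hyperplane. For a hyperplane $F$ and $a\notin F$, we have $x_Ex_F\xi=\mathsf d(x_F\tau_a\xi)$. Hence $x_E$ kills all positive columns of a uniform matroid.

It remains to treat $L=E$ for separated $M$ with $r\ge2$. For a hyperplane $Y$, the space $H(\mathcal D(Y,E))$ is spanned by the elements $e_{c_1}\cdots e_{c_j}\epsilon_{YE}$ with $j\ge1$. By Lemma 5, it suffices to prove
$$e_c(\theta\,\epsilon_{YE})=0$$
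for $c\notin Y$ and $\theta\in H^\vee(\emptyset,Y)$ in a positive column.

The dual of the square-free complex is
$$\bigoplus_\sigma[\sigma]\otimes\bigl(e_\sigma\wedge\textstyle\bigwedge\mathbb Q^E\bigr),\qquad e_\sigma=\bigwedge_{F\in\sigma}\sum_{a\in F}e_a,$$
with the augmented simplicial boundary.

Since $M|Y$ is uniform, the nonzerodivisor $x_Y\in R(\emptyset,Y)$ kills its positive columns. Reduction modulo $x_Y$ is therefore injective on those columns. Dually, $\theta\epsilon_{YE}$ is represented by a cycle supported on chains of flats $F<Y$.

For every $F<Y$, the set $F\cup c$ is a flat, because $M$ is separated. With $F_0=\emptyset$, consider the prism operator
$$[F_1<\dots<F_q]\longmapsto\sum_{j=0}^q(-1)^j[F_1<\dots<F_j<F_j\cup c<\dots<F_q\cup c].$$
It is a null-homotopy of the inclusion of these chains. Every chain in the image of $[\sigma]$ has wedge $\pm e_c\wedge e_\sigma$. So after multiplying the coefficients by $e_c$, the prism lies in the dual square-free complex. It exhibits $e_c(\theta\epsilon_{YE})$ as a boundary. ∎

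## 6. Proof of Theorem B

Both examples use the Koszul complex of a $p$-gon, for $p\ge6$:
$$\mathcal P=\mathbb Q[z_1,\dots,z_p]/(z_jz_k:j,k\text{ nonadjacent})\otimes\textstyle\bigwedge(u_1,\dots,u_p),\qquad\mathsf du_j=z_j.$$
Here "nonadjacent" means distinct and not cyclically consecutive. The square-free multidegree indexed by a set of vertices is the augmented cochain complex of the induced subgraph, as in Hochster's formula. Thus multidegree $(1,\dots,1)$ has one-dimensional cohomology, spanned by
$$\zeta=z_1z_2u_3\cdots u_p.$$
The square-free multidegrees omitting exactly one vertex are acyclic. Each $z_j$ acts as zero on $H(\mathcal P)$.

Suppose that $F_1,\dots,F_p$ are distinct proper nonempty flats, with cyclically consecutive ones comparable. Define a dg algebra map $\psi:\mathcal K(\emptyset,E)\to\mathcal P$ by
$$x_{F_j}\mapsto z_j,\qquad\tau_a\mapsto\sum_{j:\,a\in F_j}u_j,$$
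sending all other variables to zero.

### 6.1 Seven elements

Let $M$ be the simple rank-three matroid on $\{1,\dots,7\}$ whose only lines with more than two points are $124$, $235$ and $136$.

Let $\Omega$ generate the top exterior power of $\operatorname{span}(\tau_a-\tau_b:a,b\le6)$. For $a\le6$, put
$$f_a=x_{\{a,7\}}\,\iota_a\Omega\in H^1_4.$$
These six classes are independent. Indeed, if $\mathsf d\xi$ has zero coefficient at every point variable, then every contraction of $\xi$ vanishes, so $\xi=0$.

Restriction to $\{a,7\}$ shows that $A^1f_a$ is spanned by $x_7f_a$. Since $\sum_ax_7f_a=\mathsf d(x_7\Omega)$, the six classes $\ell f_a$ span a space of dimension at most five. So $\ell$ is not injective.

Now use the hexagon $(F_1,\dots,F_6)=(1,124,2,235,3,136)$. The incidence vectors of these flats and of $E$ form a basis of $\mathbb Q^7$. Let $\xi_1,\dots,\xi_6,\xi_E$ be the dual basis of $V$. Then $x_{F_1}x_{F_2}\xi_3\xi_4\xi_5\xi_6$ is a cocycle in row $2$ and column $4$, and $\psi$ sends it to $\zeta$. On cohomology, $\psi$ kills the image of $\ell$. So $\ell$ is not surjective. This proves Theorem B(2).

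### 6.2 A function on ordered bases

Let $p=i+2\ge6$ be even. We first work in $PG(p-1,\kappa)$. Let $\mathbf e_1,\dots,\mathbf e_p$ be the standard basis, indexed cyclically. Put
$$F_j=\langle\mathbf e_j\rangle\quad(j\text{ odd}),\qquad F_j=\langle\mathbf e_{j-1},\mathbf e_j,\mathbf e_{j+1}\rangle\quad(j\text{ even}).$$

Let $\mathbf B\subset GL_p(\mathbb F_\kappa)$ be the common stabilizer of these flats. For a symmetry $w$ of the $p$-gon, the coset $\mathbf Bw$ consists of the invertible matrices whose $j$th column lies in $F_{w(j)}$ for every $j$. These $2p$ cosets are distinct. Write $w\zeta=\chi(w)\zeta$ in cohomology, where $\chi(w)=\pm1$, and set
$$v=\sum_w\chi(w)\,1_{\mathbf Bw}.$$

Let $\mathbf U_{jk}$ be the root subgroup whose right action adds multiples of column $j$ to column $k$. For a point $a$, let
$$\mathbf A_a=\{g\in GL_p(\mathbb F_\kappa):\operatorname{im}(g-1)\subseteq a\}.$$
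This is a subgroup of order $\kappa^{p-1}(\kappa-1)$.

**Lemma 7.** For large $\kappa$ there is a function $\phi:GL_p(\mathbb F_\kappa)\to\mathbb Q$, invariant under rescaling columns, such that:

1. $\phi$ sums to zero on every coset $g\mathbf U_{jk}$ with $j,k$ nonadjacent;
2. $\phi$ sums to zero on every coset $\mathbf A_ag$;
3. $\langle\phi,v\rangle\ne0$ for the standard inner product.

*Proof.* We use the method of angles between fixed spaces [DJ, EJ]. For a subgroup $\mathbf X$, let $P_{\mathbf X}$ be the orthogonal projection given by averaging on the right. Put
$$\Delta=\sum_{j,k\text{ nonadjacent}}P_{\mathbf U_{jk}},\qquad\Delta'=\sum_aP_{\mathbf A_a}.$$

For two root subgroups $\mathbf X$ and $\mathbf X'$, we claim that
$$\|P_{\mathbf X}P_{\mathbf X'}-P_{\langle\mathbf X,\mathbf X'\rangle}\|\le\kappa^{-1/2}.$$
The left side is zero if they commute. Otherwise they generate a Heisenberg group or $SL_2(\mathbb F_\kappa)$. In the first case, their coset graph is the incidence graph of points and nonvertical lines in $\mathbb F_\kappa^2$. In the second, it is that of nonzero points and lines missing the origin.

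Both graphs are $\kappa$-regular. In each, the incidence matrix $N$ satisfies $NN^{\mathsf T}=\kappa I+J-Q$, where $J$ is the all-ones matrix and $Q$ is the matrix of an equivalence relation. Since $Q$ is positive semidefinite, the nontrivial singular values are at most $\sqrt\kappa$. This proves the claim.

It follows that, for every real function $f$,
$$\langle P_{\mathbf X}f,P_{\mathbf X'}f\rangle\ge-\kappa^{-1/2}\|P_{\mathbf X}f\|\,\|P_{\mathbf X'}f\|.$$
Summing gives $\Delta^2\ge(1-p^2\kappa^{-1/2})\Delta$. For large $\kappa$, every nonzero eigenvalue of $\Delta$ is therefore at least $1/2$.

The operator $\Delta'$ comes from a central element of the group algebra. On an irreducible complex representation $W$, it acts by the scalar $\sum_a\dim W^{\mathbf A_a}/\dim W$. If this is nonzero, the subspaces $W^{\mathbf A_a}$ span $W$, so the scalar is at least $1$. Since $\Delta$ and $\Delta'$ commute, every nonzero eigenvalue of $\Delta+\Delta'$ is at least $1/2$.

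Let $\mathbf B_w=w^{-1}\mathbf Bw$. For any subgroup $\mathbf X$,
$$\langle P_{\mathbf X}1_{\mathbf Bw},1_{\mathbf Bw}\rangle=|\mathbf B|\,\frac{|\mathbf X\cap\mathbf B_w|}{|\mathbf X|}.$$
Matrices in $\mathbf B_w$ vanish at nonadjacent positions, so $\mathbf U_{jk}\cap\mathbf B_w=1$ for nonadjacent $j,k$. Also, a rank-one matrix $g-1$ with $g\in\mathbf B_w$ is supported in a $3\times3$ submatrix. Hence
$$\sum_a|\mathbf A_a\cap\mathbf B_w|=O(\kappa^{p-1}+\kappa^5)=O(\kappa^{p-1}),$$
with constants depending only on $p$. The triangle inequality now gives
$$\langle(\Delta+\Delta')v,v\rangle=O(\kappa^{-1})\,\|v\|^2.$$

For large $\kappa$, the orthogonal projection $\phi$ of $v$ onto $\ker(\Delta+\Delta')$ is therefore nonzero. It is rational and is killed by each averaging operator. This gives properties 1–3, since $\mathbf A_ag=g\mathbf A_{g^{-1}a}$. Right multiplication by diagonal matrices fixes $v$ and commutes with $\Delta+\Delta'$, so it fixes $\phi$. ∎

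### 6.3 The class in rank $p$

Regard $\phi$ as a function on $p$-tuples of points, extended by zero outside the ordered bases. Define
$$f=\sum_b\phi(b)\,t_{b_1}t_{b_2}\tau_{b_3}\cdots\tau_{b_p}.$$

Let $j,k$ be nonadjacent, let $F\le G$, and fix all coordinates of $b$ other than $b_j$ and $b_k$. The conditions $b_j\in F$ and $b_k\in G$ are invariant under $\mathbf U_{jk}$. Thus
$$\sum_{b_j\in F,\ b_k\in G}\phi(b)=0.\tag{10}$$
Expanding in the variables $x_F$ gives $\sum_{b_j,b_k}\phi(b)t_{b_j}t_{b_k}=0$.

Consequently, substituting $z_j\mapsto t_{b_j}$ and $u_j\mapsto\tau_{b_j}$, and summing against $\phi$, defines a chain map on multidegree $(1,\dots,1)$ of $\mathcal P$. It sends $\zeta$ to $f$. So $f$ defines a class in $H^2_{p-2}$.

**The class is nonzero.** The component of $\psi(f)$ in multidegree $(1,\dots,1)$ is
$$\sum_{w\in S_p}\Bigl(\sum_{b\in\prod_jF_{w(j)}}\phi(b)\Bigr)z_{w(1)}z_{w(2)}u_{w(3)}\cdots u_{w(p)}.$$
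By (10), only symmetries of the polygon contribute. Its class is therefore $\langle\phi,v\rangle\zeta/(\kappa-1)^p\ne0$.

**The class is basic.** The contraction $\iota_af$ is a signed sum of terms obtained by fixing $b_j=a$ for one $j\ge3$. Relations (10) still hold in the other coordinates. Each term is therefore the image of a cocycle in the multidegree of $\mathcal P$ omitting $j$. That multidegree is acyclic.

**We have $\rho_Ff=0$ in cohomology for $\emptyset<F<E$.** The class $\rho_Ff$ is basic. By Lemma 1(1), we may identify $\tau_a$ with $\tau_b$ whenever $a$ and $b$ are parallel in $M/F$. So it suffices to show that $\phi$ sums to zero on each set of tuples of the following form. The coordinates in some index set $I$ are fixed points of $F$, and each other coordinate ranges over a fixed parallel class of $M/F$.

- If $I$ contains every index, the set contains no basis.
- If $I$ is empty, the set is invariant under the left action of $\mathbf A_a$ for any $a\in F$.
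- Otherwise there are nonadjacent $j\in I$ and $k\notin I$, because the complement of the $p$-cycle is connected. The set is then invariant under the right action of $\mathbf U_{jk}$.

In each case the sum is zero, by Lemma 7. Hence $x_Ff=\operatorname{gy}_F\rho_Ff=0$ for all proper nonempty $F$. These $x_F$ span $A^1$, which proves Theorem B(1) for $r=p$.

### 6.4 Higher rank

Let $M=PG(r-1,\kappa)$ with $r>p$. Choose a flat $G$ of rank $p$, and regard $f\in H(M|G)$ as a nonzero basic class of $H(M)$. We prove $A^{r-p}(M)f=0$ by induction on $r$.

For any flats $F$ and $G'$, modularity gives a dg algebra map
$$\mathcal K(F\cap G',G')\to\mathcal K(F,F\vee G'),\qquad h_L\mapsto h_{L\vee F},\quad\tau_a\mapsto\tau_a.\tag{11}$$
It is an isomorphism on polynomial parts. By (3), the restriction of $\rho_F$ to $\mathcal K(\emptyset,G')$ is $\rho_{F\cap G'}$ followed by (11) and the inclusions. In particular,
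$$\rho_Ff=0\quad\text{if }\emptyset<F\cap G<G.\tag{12}$$

**The case $r=p+1$.** By (12), only $x_G$, $x_E$ and the $x_a$ for points $a\notin G$ can act nontrivially on $f$. The relations $t_bf=0$ for $b\in E$ give
$$x_Gf=x_af=-x_Ef.$$
So it suffices to prove $x_Ef=0$.

A transvection with center $a\notin G$ fixes every flat above $a$ and changes each $\tau_b$ by an element of $U_a$. By Lemma 1(1), it fixes $\rho_af$. Hence it fixes $x_af=-x_Ef$. These transvections generate $SL_r(\mathbb F_\kappa)$, as one sees using a basis of vectors outside $G$.

We may therefore replace $f$ by its average over $SL(G)$ without changing $x_Ef$. That average is zero, because $SL(G)$ is transitive on ordered bases of points and $\sum_b\phi(b)=0$.

**The case $d=r-p\ge2$.** The space $A^d$ is spanned by the monomials $x_\sigma$, where $\sigma$ is a chain of $d$ proper nonempty flats. The flat $G$ and its complements are pairwise incomparable. So some $F\in\sigma$ is neither $G$ nor a complement of $G$. Write
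$$x_\sigma f=\operatorname{gy}_F(u\cdot\rho_Ff),$$
where $u\in A(M|F)\otimes A(M/F)$ has degree $d-1$. By (12), two cases remain.

If $F>G$, then $\rho_Ff=f\otimes1$. By induction in $M|F$, a nonzero product requires
$$\deg u\le(\operatorname{rk}F-p-1)+(r-\operatorname{rk}F-1)=d-2.$$

If $F\cap G=\emptyset$, choose a complement $G'>G$ of $F$. By induction in $M|G'$ and (11), a nonzero product requires
$$\deg u\le(\operatorname{rk}F-1)+(r-\operatorname{rk}F-p-1)=d-2.$$

In both cases $x_\sigma f=0$. This completes the proof of Theorem B. ∎
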